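\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\V}{{\mathcal V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\im}{im}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Novikov--Shubin invariants and bounded Euler classes]
{Novikov--Shubin invariants\\ and bounded Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether the Novikov--Shubin invariants are invariants of quasi-isometry. We study this question for a circle bundle with bounded Euler class and the trivial bundle over the same base. Their fundamental groups are quasi-isometric, but in general no invariant measure is available for comparing von Neumann dimensions. We prove that the invariants coincide in all degrees when the Euler class is a linear combination of classes coming from actions on the circle and from hyperbolic groups. The base is an arbitrary finite complex. For all bounded classes we prove one inequality, and equality below the value $3$. The method also gives a polynomial lower bound for the spectrum near zero of non-amenable coverings in terms of higher signatures.
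\end{abstract}

\maketitle

\section{\bf Introduction}

The extended $L^2$-homology of a finite complex $X$ has a projective part and a torsion part. The first is measured by the $L^2$-Betti numbers $b_p(X)$, and the second by the Novikov--Shubin invariants $\alpha_p(X)$. Farber \cite{Fa} constructed a linking form on the torsion part and used it to refine $\alpha_p$ to a signature.

All these are homotopy invariants. A basic problem, raised by Gromov \cite[\S 8]{G2}, is whether the numbers $\alpha_p$ depend only on the large scale geometry of the universal covering. In particular, do quasi-isometric groups have the same Novikov--Shubin invariants? See also \cite[Remark 12.17]{L2}. The answer is positive for $p=1$ by results of Varopoulos, cf. \cite[Chapter 2]{L1}. Sauer \cite{Sa} gave a positive answer in all degrees for amenable groups of finite type. His argument needs an invariant measure on a coupling of the two groups.

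Central extensions give the classical quasi-isometries for which such a measure need not exist. By an observation of Gersten \cite{Ge}, a central extension of $\Gamma$ by $\Z$ with bounded Euler class is quasi-isometric to $\Gamma\times\Z$. This is how one shows that property (T) is not a quasi-isometry invariant. Already for a surface group $\Gamma$ the two groups need not be integrably measure equivalent \cite{DT}.

Two standard sources of bounded classes are actions on the circle \cite{Gh} and hyperbolic groups \cite{NR}. In this paper we answer Gromov's question for the quasi-isometries arising from both.

For a group $\Gamma$, let $\V(\Gamma)\subset H^2(\Gamma;\R)$ be the subspace spanned by
\begin{itemize}
\item the Euler classes of all homomorphisms $\Gamma\to \mathrm{Homeo}_+(S^1)$;
\item the images of $H^2(\Lambda;\R)$ under all homomorphisms from $\Gamma$ to word hyperbolic groups $\Lambda$.
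\end{itemize}
Denote by $a_p(X)$ the Novikov--Shubin invariant of the Laplacian $\Delta_p$, with the kernel included. Thus $a_p=0$ if $b_p>0$, and $a_p=\min\{\alpha_p,\alpha_{p+1}\}$ otherwise; see \S\ref{conv}.

\begin{theorem}\label{main}
Let $B$ be a finite connected complex with fundamental group $\Gamma$. Let $E\to B$ be the principal circle bundle determined by a class $e\in H^2(\Gamma;\Z)$ whose real image lies in $\V(\Gamma)$. Then
$$\alpha_p(E)=\alpha_p(B\times S^1)=1+a_{p-1}(B)\qquad\text{for all } p\ge 1.$$
\end{theorem}

The theorem applies to every oriented flat topological circle bundle. Taking for $B$ a skeleton of $K(\Gamma,1)$ gives the corresponding statement for groups. It extends to torus bundles, and to two bundles with arbitrary Euler classes whose difference lies in $\V(\Gamma)$; see Corollary \ref{cor}. Nothing is assumed about $\Gamma$ or about the spectrum of $B$. In this generality the invariants may be irrational or zero \cite{Gr}, \cite{KV}, and the proof does not compute them.

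For the remaining bounded classes we obtain the following. A class is \emph{weakly bounded} if it has a real cocycle $c$ with $\sup_h|c(g,h)|<\infty$ for each $g$, cf. \cite{NR}, \cite{FS}.

\begin{theorem}\label{general}
Let $E\to B$ be the circle bundle determined by any weakly bounded class $e\in H^2(\Gamma;\Z)$. Then
$$\min\{3,\alpha_p(B\times S^1)\}\le \alpha_p(E)\le\alpha_p(B\times S^1)\qquad\text{for all }p\ge1.$$
\end{theorem}

Gromov \cite{G1} used twisting by line bundles of small curvature, in the manner of Vafa and Witten, to show that zero belongs to the spectrum of a covering. Our method makes this argument quantitative.

\begin{theorem}\label{vw}
Let $M$ be a closed connected oriented smooth manifold, and let $e_1,\dots,e_k\in\V(\pi_1M)$. If the higher signature $\<L(M)e_1\cdots e_k,[M]\>$ is nonzero, then for some $p$ either $b_p(M)>0$ or $\alpha_p(M)\le k$.
\end{theorem}

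Let us describe the main point of the proofs. Fourier transform along the center gives a family of twisted Laplacians, which is Lipschitz in the operator norm. Its members lie in different von Neumann algebras, so the min--max principle does not compare their spectral projections. We move a single vector of small energy from one algebra to another and control its noncommutative $L^4$-norm. This norm bounds from below the dimension of the module which the vector generates.

We do not settle Gromov's question for arbitrary quasi-isometries. Even for central extensions, we do not know whether equality holds in Theorem \ref{general} above the value $3$ for all bounded classes, for instance for those pulled back from $Sp(4,\Z)$.

\section{\bf Central extensions and twisted traces}

\subsection{Conventions}\label{conv}
The \emph{exponent} of a bounded nondecreasing function $f:(0,\infty)\to[0,\infty)$ is
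$$\ex f=\liminf_{\lambda\to0}\frac{\log f(\lambda)}{\log\lambda}\in[0,\infty].$$
If $f$ vanishes near zero we put $\ex f=\infty^+$. This symbol exceeds $\infty$ and is unchanged by adding a number.

Consider the cellular $\ell^2$-chain complex of the universal covering of $X$. Let $F_p(X;\lambda)$ be the von Neumann dimension of the spectral subspace of $\partial_p^*\partial_p$ for $(0,\lambda^2]$. Let $N_p(X;\lambda)$ be that of $\Delta_p$ for $[0,\lambda^2]$. Then $N_p=b_p+F_p+F_{p+1}$, and
$$\alpha_p(X)=\ex F_p,\qquad a_p(X)=\ex N_p.$$
We refer to \cite[Chapter 2]{L1} for homotopy invariance and for the min--max description of these functions.

The letters $C,c$ denote positive constants. They may depend on the groups, the matrices and the auxiliary exponents, but not on the parameters $\lambda,r,s,t$.

\subsection{Coordinates}
Let $1\to\Z^m\to G\to\Gamma\to1$ be a central extension of a finitely generated group. We write $z^n=z_1^{n_1}\cdots z_m^{n_m}$ for the elements of $\Z^m$. For $\gamma\in G$ we denote by $\bar\gamma$ its image in $\Gamma$ and by $|\gamma|$ its word length.

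\begin{definition}
A \emph{coordinate} is a map $\varphi:G\to\R^m$ such that $\varphi(1)=0$, $\varphi(\gamma z^n)=\varphi(\gamma)+n$, and $\sup_\gamma|\varphi(g\gamma)-\varphi(\gamma)|<\infty$ for each $g\in G$.
\end{definition}

A coordinate satisfies $|\varphi(g\gamma)-\varphi(\gamma)|\le C|g|$. The expression $\varphi(gh)-\varphi(g)-\varphi(h)$ is a cocycle on $\Gamma$ representing the real Euler classes, and a coordinate exists precisely when these classes are weakly bounded.

\subsection{Twisted representations}
Fix a coordinate. For $t\in\R^m$ define a unitary representation of $G$ on $\ell^2(\Gamma)$ by
$$\rho_t(g)\delta_{\bar\gamma}=e^{it\cdot(\varphi(g\gamma)-\varphi(\gamma))}\delta_{\overline{g\gamma}}.$$
Put $\tau(A)=\<A\delta_1,\delta_1\>$ for any operator $A$ on $\ell^2(\Gamma)$. For matrices of operators we sum over the diagonal.

We have $\tau(\rho_t(z^n))=e^{it\cdot n}$, and $\tau(\rho_t(g))=0$ if $\bar g\ne1$. Since $\delta_1$ is cyclic, $\tau$ is a faithful normal trace on the von Neumann algebra $\N_t=\rho_t(G)''$. The algebra $\N_0$ is the von Neumann algebra of $\Gamma$.

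For a matrix $X$ over $\C G$ write $X_t=\rho_t(X)$. Then
\begin{equation}\label{lip}
\|X_t-X_s\|\le C_X|t-s|.
\end{equation}
Let $I=[-\pi,\pi]^m$, with Lebesgue measure $dt$ normalized to have mass one. For a square matrix the von Neumann trace of $G$ is
\begin{equation}\label{avg}
\tr_GX=\int_I\tau(X_t)\,dt.
\end{equation}
Comparing moments, we see that the spectral measure of a self-adjoint $X$ is the average of the spectral measures of the $X_t$. We also see that the latter do not depend on the coordinate.

We denote by $\|\cdot\|_2$ and $\|\cdot\|_4$ the noncommutative $L^p$-norms defined by $\tr_G$ or by $\tau$. The symbol $\|\cdot\|$ is the operator norm.

The next lemma is a form of Nikolskii's inequality.

\begin{lemma}\label{nik}
If a matrix $Y$ over $\C G$ is supported in the ball of radius $r\ge1$, then $\|Y_t\|_2^2\le Cr^m\|Y\|_2^2$ for every $t$.
\end{lemma}

\begin{proof}
The function $\tau((Y^*Y)_t)=\sum y_ne^{it\cdot n}$ is nonnegative, so $|y_n|\le y_0=\|Y\|_2^2$. If $y_n\ne0$, then $|z^n|\le2r$, and hence $|n|=|\varphi(z^n)|\le Cr$.
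\end{proof}

\section{\bf Spectral density of twisted operators}

\subsection{}
Call a matrix $D$ over $\C G$ \emph{admissible} if its rows include the scalar blocks $z_1-1,\dots,z_m-1$. Fix such a matrix and put $H=D^*D$. For $t\in I$ define
$$\nu_t(\lambda)=\tau\big(1_{[0,\lambda^2]}(H_t)\big),\qquad
\nu^*(\lambda)=\sup_{t\in I}\nu_t(\lambda),\qquad
F(\lambda)=\int_I\nu_t(\lambda)\,dt.$$
Since $H_t\ge\sum|e^{it_j}-1|^2$, we have $\nu_t(\lambda)=0$ unless $|t|\le2\lambda$. In particular,
\begin{equation}\label{triv}
F(\lambda)\le C\lambda^m\nu^*(\lambda).
\end{equation}
Our aim is to compare $\nu^*$ with $\nu_0$.

\subsection{Polynomial approximation}
Let $L=\sum_\gamma\|D(\gamma)\|$, which bounds the norms of $D$ and of all $D_t$. Fix an integer $k\ge1$. For small $\lambda$ let $R=\lfloor c/\lambda\rfloor$ and define the Jackson kernel
$$q(x^2)=\Big(\frac{\sin Ru}{R\sin u}\Big)^{2k},\qquad x=L\sin u.$$
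This is a polynomial in $x^2$ of degree at most $C/\lambda$. If $c$ is small enough, then
$$q(x^2)\ge\tfrac12\quad(0\le x\le\lambda),\qquad
0\le q(x^2)\le\min\{1,C(\lambda/x)^{2k}\}\quad(0<x\le L).$$
Suppose that $f$ is the distribution function of a measure on $[0,L]$, and that $f(x)\le Cx^b$ on $(0,2L]$, where $b+2<4k$. Summing over dyadic intervals gives
\begin{equation}\label{dyad}
\int_{[0,L]}(1+x^2/\lambda^2)\,q(x^2)^2\,df(x)\le C\lambda^b.
\end{equation}
We always choose $k$ large enough for the exponents under consideration.

\begin{proposition}\label{soft}
For any coordinate and any admissible matrix,
$$\ex F=m+\ex\nu^*,\qquad \min\{2,\ex\nu_0\}\le\ex\nu^*\le\ex\nu_0.$$
Moreover, $\ex\nu^*=\infty^+$ if and only if $\ex\nu_0=\infty^+$.
\end{proposition}

\begin{proof}
By (\ref{lip}) and admissibility,
\begin{equation}\label{forms}
c(H_0+|t|^2)\le H_t\le C(H_0+|t|^2),\qquad t\in I.
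\end{equation}
If $H_0$ is invertible, all three functions vanish near zero. Otherwise (\ref{forms}) and faithfulness of $\tau$ give
\begin{equation}\label{pos}
\nu_t(C\lambda)>0\qquad\text{for }|t|\le\lambda,
\end{equation}
and none of them does. This settles the case of $\infty^+$.

The inequality $\ex F\ge m+\ex\nu^*$ follows from (\ref{triv}). Conversely, suppose that $F(x)\le Cx^b$. By Lemma \ref{nik} and (\ref{dyad}),
$$\nu_t(\lambda)\le4\|q(H_t)\|_2^2\le C\lambda^{-m}\|q(H)\|_2^2\le C\lambda^{b-m}.$$
This proves the first formula.

Clearly $\ex\nu^*\le\ex\nu_0$. Suppose that $\nu_0(x)\le Cx^b$ with $b<2$. Inversion reverses operator inequalities, and $\tau$ is positive on all operators. So (\ref{forms}) gives
$$\nu_t(\lambda)\le2\lambda^2\tau\big((H_t+\lambda^2)^{-1}\big)\le C\lambda^2\tau\big((H_0+\lambda^2)^{-1}\big)\le C\lambda^b.\qedhere$$
\end{proof}

Monotonicity of resolvents was used in a similar way by Lyons \cite{Ly}, to compare random graphs without an invariant coupling. It gives no information on exponents above $2$.

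\subsection{Tame coordinates}
For $X=\sum X(\gamma)\gamma$ and $s\in\R^m$ put
$$X^{[s]}=\sum e^{is\cdot\varphi(\gamma)}X(\gamma)\gamma.$$
From the definitions we have, entry by entry,
\begin{equation}\label{same}
(X^{[s]})_0\,\delta_1=X_s\,\delta_1.
\end{equation}

\begin{definition}
The coordinate $\varphi$ is \emph{tame} if for every $K$ there is a constant $C$ with the following property. If a square matrix $X$ over $\C G$ is supported in the ball of radius $r\ge1$, and $|s|r\le K$, then
$$\|X^{[s]}\|_4^2\le C\|X\|\,\|X\|_2.$$
\end{definition}

The following is the main result of this section.

\begin{theorem}\label{key}
If $G$ has a tame coordinate, then $\ex\nu^*=\ex\nu_0$ for every admissible matrix.
\end{theorem}

\begin{proof}
By Proposition \ref{soft} we may assume that $a=\ex\nu^*$ is finite, and we have to show that $\ex\nu_0\le a$. Fix a small $\eta>0$. On $(0,2L]$ we have
$$\nu^*(x)\le Cx^{a-\eta},\qquad F(x)\le Cx^{m+a-\eta}.$$
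There are arbitrarily small $\lambda$ for which some $s\in I$ satisfies $\nu_s(\lambda)\ge\lambda^{a+\eta}$. Necessarily $|s|\le2\lambda$. For such a pair put
$$X=q(H),\qquad Y=X^{[s]}.$$

The matrix $X$ is supported in a ball of radius $C/\lambda$. It satisfies $\|X\|\le1$, and $\|X\|_2^2\le C\lambda^{m+a-\eta}$ by (\ref{dyad}). Tameness gives $\|Y\|_4^4\le C\lambda^{m+a-\eta}$. Applying Lemma \ref{nik} to $Y^*Y$, we obtain
\begin{equation}\label{four}
\|Y_0\|_4^4\le C\lambda^{a-\eta}.
\end{equation}

By (\ref{same}), the operators $Y_0$ and $X_s$ have the same columns at the identity. Therefore
$$\|Y_0\|_2^2=\|X_s\|_2^2\ge\tfrac14\lambda^{a+\eta}.$$
Using (\ref{lip}), and (\ref{dyad}) with $f=\nu_s$, we also find
$$\|D_0Y_0\|_2^2\le2\|D_sX_s\|_2^2+C\lambda^2\|X_s\|_2^2\le C\lambda^{2+a-\eta}.$$

Let $\mu=\lambda^{1-2\eta}$ and $P=1_{[0,\mu^2]}(H_0)$. Then
$$\|(1-P)Y_0\|_2^2\le\mu^{-2}\|D_0Y_0\|_2^2\le C\lambda^{a+3\eta}.$$
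Hence $\|PY_0\|_2^2\ge\frac18\lambda^{a+\eta}$ for small $\lambda$. Both $P$ and $Y_0$ are matrices over $\N_0$, so the Cauchy--Schwarz inequality gives
$$\|PY_0\|_2^4=\tau(PY_0Y_0^*)^2\le\tau(P)\,\|Y_0\|_4^4.$$
Together with (\ref{four}) this shows that $\nu_0(\lambda^{1-2\eta})\ge c\lambda^{a+3\eta}$. Thus $\ex\nu_0\le(a+3\eta)/(1-2\eta)$, and we let $\eta\to0$.
\end{proof}

\section{\bf Actions on the circle}

Let $\widetilde{\mathcal H}$ be the group of increasing homeomorphisms of $\R$ which commute with $z:x\mapsto x+1$. It is the central extension of $\mathrm{Homeo}_+(S^1)$ defining the Euler class. The function
$$\varphi(\gamma)=\lfloor\gamma(0)\rfloor$$
has the three properties of a coordinate, since $g(x)-x$ is periodic for each $g\in\widetilde{\mathcal H}$.

\begin{proposition}\label{circle}
Let $G$ be finitely generated, and let $G\to\widetilde{\mathcal H}$ be a homomorphism taking some central element to $z$. Pull $\varphi$ back to $G$. If a square matrix $X$ over $\C G$ is supported in the ball of radius $r\ge1$, then
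$$\|X^{[s]}\|_4\le(1+C|s|r)\|X\|_4,\qquad s\in\R.$$
\end{proposition}

The proof uses M.~Riesz's argument for the Hilbert transform. Its noncommutative version is known \cite{R}, and it is discussed for ordered groups in \cite{GPX}. We need only the case of $L^4$.

\begin{proof}
Let $\Pi_+,\Pi_0,\Pi_-$ restrict the coefficients to the sets where $\gamma(0)$ is positive, zero or negative. The first set is a semigroup not containing $1$, and the third is its inverse. The second is a subgroup, so $\Pi_0$ is a conditional expectation and is contractive on $L^4$.

Suppose that $A=A^*$ and $\Pi_0A=0$. Put $Z=\Pi_+A$ and $A'=-i(Z-Z^*)$. Then $A'$ is self-adjoint and $A+iA'=2Z$. We have $\tr_GZ^4=0$. Expanding $(A+iA')^4$ and applying H\"older's inequality gives
$$\|A'\|_4^4\le(\|A\|_4+\|A'\|_4)^4-\|A'\|_4^4,$$
and so $\|A'\|_4\le6\|A\|_4$. Taking real and imaginary parts, we conclude that $\Pi=\Pi_++\Pi_0$ is bounded on $L^4$ by an absolute constant.

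Denote the given central element also by $z$. Restriction to $\{\varphi\ge n\}$ is the map $X\mapsto z^n\Pi(z^{-n}X)$, so it has the same bound. On the support of $X$ we have $|\varphi|\le N$ for an integer $N\le Cr$, and there
$$e^{is\varphi}=e^{-isN}+\sum_{-N<n\le N}\big(e^{isn}-e^{is(n-1)}\big)1_{\{\varphi\ge n\}}.$$
The result follows.
\end{proof}

\section{\bf Hyperbolic groups}

\begin{proposition}\label{hyp}
Every central extension $\tilde\Lambda$ of a hyperbolic group $\Lambda$ by $\Z$ has a coordinate $\varphi$ with the following property. Let $f:G\to\tilde\Lambda$ be a homomorphism from a finitely generated group, and pull $\varphi$ back to $G$. If a square matrix $X$ over $\C G$ is supported in the ball of radius $r\ge1$, then
$$\|X^{[s]}\|\le e^{C|s|r}\|X\|,\qquad s\in\R.$$
\end{proposition}

The coordinate comes from the extremal words of Neumann and Reeves \cite{NR}. The factorization in \S\ref{fact} follows the idea of Ozawa's proof of weak amenability \cite{O}.

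\subsection{Construction of the coordinate}
Choose a finite symmetric generating set of $\Lambda$ and a lift $\tilde\sigma$ of each generator $\sigma$. By the linear isoperimetric inequality there is an integer $C_0\ge1$ with the following property. If words of lengths $n$ and $n'$ are equal in $\Lambda$, then their lifts differ by $z^j$ with $|j|\le C_0(n+n')$. Define
$$\psi(\gamma)=\min\{2C_0n+j:\ \gamma=\tilde\sigma_1\cdots\tilde\sigma_nz^j\}.$$

Comparison with a geodesic word shows that the minimum exists, and that a minimizing word has length at most $3|\bar\gamma|$. Subwords of minimizing words are minimizing. So minimizing words are uniform quasi-geodesics in $\Lambda$.

We have $\psi(1)=0$, $\psi(\gamma z)=\psi(\gamma)+1$ and $\psi(\gamma\gamma')\le\psi(\gamma)+\psi(\gamma')$. It follows that
$$\varphi(\gamma)=\tfrac12\big(\psi(\gamma)-\psi(\gamma^{-1})\big)$$
is a coordinate.

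Choose lifts $\tilde x$ of all $x\in\Lambda$, with the identity $o$ lifted to $1$, and write $\psi(x,y)=\psi(\tilde x^{-1}\tilde y)$. The kernel
$$\kappa(x,y)=\varphi(\tilde x^{-1}\tilde y)+\varphi(\tilde x)-\varphi(\tilde y)$$
does not depend on the lifts. Put
$$\epsilon_v(x,y)=\psi(x,v)+\psi(v,y)-\psi(x,y).$$
For every $v\in\Lambda$, direct substitution gives
\begin{equation}\label{six}
\begin{split}
2\kappa(x,y)={}&\epsilon_v(y,x)+\epsilon_v(x,o)+\epsilon_v(o,y)\\
&-\epsilon_v(x,y)-\epsilon_v(o,x)-\epsilon_v(y,o).
\end{split}
\end{equation}

If a minimizing path from $x$ to $y$ meets the ball $B(v,M)$, then $\psi(x,y)$ is the minimum of $\psi(x,w)+\psi(w,y)$ over this ball. Thus
\begin{equation}\label{loc}
\epsilon_v(x,y)=\max_{w\in B(v,M)}\big[\psi(x,v)-\psi(x,w)+\psi(v,y)-\psi(w,y)\big].
\end{equation}
In this case $0\le\epsilon_v(x,y)\le\max_w(\psi(v,w)+\psi(w,v))$. The last expression is bounded in terms of $M$.

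\subsection{Factorization of the kernel}\label{fact}

\begin{lemma}\label{schur}
For each integer $r\ge1$ there are vectors $\xi_x,\xi'_y$ in a real Hilbert space, of norm at most $C\sqrt r$, such that $\kappa(x,y)=\<\xi_x,\xi'_y\>$ whenever $d(x,y)\le r$.
\end{lemma}

\begin{proof}
Choose a geodesic $p_x$ from $o$ to each $x$. Let $(x|y)$ be the Gromov product at $o$. Choose an integer $\delta\ge1$ such that $d(p_x(n),p_y(n))\le\delta$ whenever $n\le(x|y)$. Call an integer $n\ge0$ \emph{close} for $x,y$ if $n\le\min\{|x|,|y|\}$ and $d(p_x(n),p_y(n))\le\delta$.

The largest close integer $n(x,y)$ satisfies
$$\lfloor(x|y)\rfloor\le n(x,y)\le(x|y)+\delta/2.$$
Consequently, $n=n(x,y)$ if and only if $n$ is close and none of $n+1,\dots,n+\delta+1$ is close.

We call $v=p_x(n(x,y))$ the \emph{center} of the pair $(x,y)$. It lies at a bounded distance from all sides of the triangle $o,x,y$. By stability of quasi-geodesics there is a uniform $M$ such that (\ref{loc}) applies to all six terms of (\ref{six}) at the center.

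Suppose that $|v|\le|x|$ and $d(p_x(|v|),v)\le\delta$. Define the \emph{type} $T_vx$ to consist of
\begin{itemize}
\item the restriction of $p_x$ to $[\,|v|,|v|+\delta+1\,]\cap[\,0,|x|\,]$;
\item the functions $w\mapsto\psi(x,v)-\psi(x,w)$ and $w\mapsto\psi(v,x)-\psi(w,x)$ on $B(v,M)$.
\end{itemize}
For fixed $v,w$, the values of each of these functions are integers in an interval of length $\psi(v,w)+\psi(w,v)$. So the number of types at $v$ is bounded independently of $v$.

The data $v,T_vx,T_vy$ determine whether $v$ is the center of $(x,y)$. If it is, they determine $\kappa(x,y)$ by (\ref{six}) and (\ref{loc}). Let $k_v(T_vx,T_vy)$ be this value when $v$ is the center, and zero otherwise. The functions $k_v$ are uniformly bounded.

The set
$$Z(x)=\{v:\ |x|-r\le|v|\le|x|,\ d(p_x(|v|),v)\le\delta\}$$
has at most $Cr$ elements. If $d(x,y)\le r$, then $(x|y)\ge\max\{|x|,|y|\}-r$, so the center lies in $Z(x)\cap Z(y)$. In the Hilbert space with orthonormal basis $\delta_{(v,T)}$ we may therefore take
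$$\xi_x=\sum_{v\in Z(x)}\delta_{(v,T_vx)},\qquad
\xi'_y=\sum_{v\in Z(y)}\sum_Tk_v(T,T_vy)\,\delta_{(v,T)}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{hyp}}
The operator $X$ on $\ell^2(G)$ has entries $X(gh^{-1})$. Let $x,y$ be the images in $\Lambda$ of $f(g)^{-1}$ and $f(h)^{-1}$. Then
$$\varphi(f(gh^{-1}))=\kappa(x,y)-\varphi(f(g)^{-1})+\varphi(f(h)^{-1}).$$
The last two terms multiply $X$ on the two sides by diagonal unitary operators.

For the nonzero entries of $X$ we have $d(x,y)\le Cr$. On these entries $\kappa$ agrees, by Lemma \ref{schur}, with a kernel $\<\xi_x,\xi'_y\>$ whose norm as a Schur multiplier is at most $Cr$. Schur multipliers form a Banach algebra under pointwise multiplication. So $\exp(is\<\xi_x,\xi'_y\>)$ has norm at most $e^{C|s|r}$. \qed

\subsection{Linear combinations}

\begin{corollary}\label{V}
Let $G$ be a central extension of a finitely generated group $\Gamma$ by $\Z^m$, with real Euler classes $e_1,\dots,e_m\in\V(\Gamma)$. Then $G$ has a coordinate, and $\ex\nu^*=\ex\nu_0$ for every admissible matrix over $\C G$.
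\end{corollary}

\begin{proof}
Write $e_i=\sum_{j=1}^lr_{ij}e'_j$. Here each $e'_j$ is the Euler class of a circle action, or is pulled back from an integral class of a hyperbolic group. Let $G'$ be the extension of $\Gamma$ by $\Z^{m+l}$ with classes $e_i,e'_j$ and central generators $z_i,z'_j$. Propositions \ref{circle} and \ref{hyp} provide functions $\varphi'_j$ on $G'$.

The sequence
$$\mathrm{Hom}(G',\R)\to\mathrm{Hom}(\Z^{m+l},\R)\to H^2(\Gamma;\R)$$
is exact. Hence there is a homomorphism $\chi_i:G'\to\R$ taking $z_i$ to $1$, the other $z_{i'}$ to $0$, and $z'_j$ to $-r_{ij}$. Put $\varphi_i=\chi_i+\sum_jr_{ij}\varphi'_j$. The functions $\varphi_i,\varphi'_j$ form a coordinate on $G'$, and the $\varphi_i$ descend to a coordinate on $G$.

We claim that the coordinate on $G'$ is tame. The map $X\mapsto X^{[s]}$ is a composition of commuting multipliers of three kinds. Those given by characters of $G'$ preserve all norms. Those of hyperbolic origin preserve the $L^2$-norm and multiply the operator norm by a bounded factor. After applying these we use $\|A\|_4^2\le\|A\|\|A\|_2$. The multipliers coming from the circle then change the $L^4$-norm by a bounded factor. This proves the claim.

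Lift the given matrix to $\C G'$ and adjoin the rows $z'_j-1$. The functions $\nu_{(t,0)}$ of the new matrix are the functions $\nu_t$ of the old one. So the old $\nu^*$ lies between $\nu_0$ and the new $\nu^*$. The result follows from Theorem \ref{key}.
\end{proof}

\section{\bf Novikov--Shubin invariants of circle bundles}

The chain complex of a circle bundle contains a curvature term which does not become small as $t\to0$. In this section we show that this term does not affect the exponents.

\subsection{}
We will use the following lemma.

\begin{lemma}\label{pair}
Let $\Delta=\partial^*\partial+\partial\partial^*$ be the Laplacian of a complex of Hilbert spaces with bounded differential. Let $\varepsilon>0$, and let $A$ be a positive invertible operator with $A\le C(\Delta+\varepsilon^2)$. If $u,w$ lie in the kernel of $1_{[0,\lambda^2]}(A)$, then
$$|\<u,w\>|\le\frac{\sqrt C}{\lambda}\Big(\|u\|\big(\|\partial^*w\|+\varepsilon\|w\|\big)+\big(\|\partial u\|+\varepsilon\|u\|\big)\|w\|\Big).$$
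\end{lemma}

\begin{proof}
Put $Q=\Delta+\varepsilon^2$. Since $Q^{-1}\le CA^{-1}$, we have $\|Q^{-1/2}u\|\le\sqrt C\|u\|/\lambda$, and likewise for $w$. The projection $Z$ onto $\ker\partial$ commutes with $Q$. Hence
$$|\<u,w\>|\le\|Q^{-1/2}u\|\,\|Q^{1/2}Zw\|+\|Q^{1/2}(1-Z)u\|\,\|Q^{-1/2}w\|.$$
It remains to note that $Q$ equals $\partial\partial^*+\varepsilon^2$ on $\ker\partial$, and $\partial^*\partial+\varepsilon^2$ on its orthogonal complement.
\end{proof}

\subsection{The chain complex}
Let $E\to B$ be the circle bundle determined by a weakly bounded class $e\in H^2(\Gamma;\Z)$. Then $G=\pi_1E$ is the central extension with Euler class $e$.

Filter $E$ by the preimages of the skeleta of $B$. Up to homotopy, each $p$-cell of $B$ contributes a horizontal $p$-cell and a vertical $(p+1)$-cell. The boundary map between them is $z-1$. Let $C_p$ be the free $\Z G$-module on the $p$-cells of $B$. Then $C_p(\tilde E)=C_p\oplus C_{p-1}$ and
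$$\partial^E_p=\begin{pmatrix}A_p&z-1\\ *&*\end{pmatrix}.$$
The projection to $B$ shows that $A_p$ is a lift of the boundary matrix $\partial_p$ of $\tilde B$.

Fix $p\ge1$, and let $D$ be the admissible matrix with blocks of rows $A_{p-1}$, $A_p^*$ and $z-1$. Then $H_0$ is the Laplacian $\Delta_{p-1}$ of $\tilde B$, so
\begin{equation}\label{zero}
\ex\nu_0=a_{p-1}(B).
\end{equation}

\begin{proposition}\label{red}
For this matrix, $\alpha_p(E)=1+\ex\nu^*$. All $L^2$-Betti numbers of $E$ vanish.
\end{proposition}

\begin{proof}
Fix $t\in I$, $t\ne0$, and put
$$\zeta=e^{it}-1,\qquad\varepsilon=|\zeta|,\qquad U=(A_p)_t,\qquad W=(A_{p-1})_t.$$
The relation $\partial^E_{p-1}\partial^E_p=0$ determines the second row of $(\partial_p^E)_t$ from the first:
$$(\partial^E_p)_t=\zeta^{-1}\begin{pmatrix}\zeta\\-W\end{pmatrix}\begin{pmatrix}U&\zeta\end{pmatrix}.$$
This formula shows that the twisted complex is exact for $t\ne0$. So the $L^2$-Betti numbers vanish.

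Put $S=W^*W+\varepsilon^2$ and $T=UU^*+\varepsilon^2$. By polar decomposition, the nonzero singular values of $(\partial^E_p)_t$ have the same distribution as those of the invertible operator
$$\Theta=\varepsilon^{-1}S^{1/2}T^{1/2}.$$
Let $f_t(\lambda)=\tau(1_{[0,\lambda]}(|\Theta|))$. By (\ref{avg}), $F_p(E;\lambda)=\int_If_t(\lambda)\,dt$. We claim that
\begin{equation}\label{two}
f_t(c\lambda)\le2\nu_t(\lambda),\qquad f_t(\lambda^2/\varepsilon)\ge\nu_t(\lambda).
\end{equation}

Let $P=1_{[0,\lambda^2]}(H_t)$. By (\ref{lip}),
$$\|\partial u\|+\varepsilon\|u\|\le C\|S^{1/2}u\|,\qquad
\|\partial^*w\|+\varepsilon\|w\|\le C\|T^{1/2}w\|.$$
So Lemma \ref{pair} and (\ref{forms}) give, for $u,w\in\ker P$,
$$|\<\Theta^{-1}S^{1/2}u,T^{1/2}w\>|=\varepsilon|\<u,w\>|\le C\lambda^{-1}\|S^{1/2}u\|\,\|T^{1/2}w\|.$$
The subspaces $S^{1/2}\ker P$ and $T^{1/2}\ker P$ both have codimension $\nu_t(\lambda)$ over $\N_t$. Thus $\Theta^{-1}$ is the sum of an operator of norm at most $C/\lambda$ and an operator of rank at most $2\nu_t(\lambda)$. This proves the first inequality in (\ref{two}).

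Now let $v\in\im P$. Since $S,T\le H_t$, we have $\|S^{1/2}v\|\le\lambda\|v\|$ and
$$\|v\|^2\le\|T^{1/2}v\|\,\|T^{-1/2}v\|\le\lambda\|v\|\,\|T^{-1/2}v\|.$$
So $\Theta$ has norm at most $\lambda^2/\varepsilon$ on $T^{-1/2}\im P$. This proves the second inequality.

The first inequality and Proposition \ref{soft} give $\alpha_p(E)\ge\ex F=1+a$, where $a=\ex\nu^*$. Suppose that $a$ is finite, and fix a small $\eta>0$. There are arbitrarily small $\lambda$ with $F(\lambda)\ge\lambda^{1+a+\eta}$. The interval $|t|\le\lambda^{1+3\eta}$ contributes at most $C\lambda^{1+a+2\eta}$ to $F(\lambda)$. Applying the second inequality outside this interval, we obtain
$$F_p(E;C\lambda^{1-3\eta})\ge\tfrac12\lambda^{1+a+\eta}.$$
Hence $\alpha_p(E)\le1+a$.

If $a=\infty$, we apply (\ref{pos}) and (\ref{two}) for $\lambda/2\le|t|\le\lambda$. They show that $F_p(E;C\lambda)>0$, so $\alpha_p(E)=\infty$. If $a=\infty^+$, there is nothing left to prove.
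\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}
Suppose that $e\in\V(\Gamma)$. Proposition \ref{red}, Corollary \ref{V} and (\ref{zero}) give $\alpha_p(E)=1+a_{p-1}(B)$. This applies in particular to $e=0$, and Theorem \ref{main} follows.

For a weakly bounded class we use Proposition \ref{soft} in place of Corollary \ref{V}. This gives Theorem \ref{general}. \qed

\begin{corollary}\label{cor}
Let $B$ be a finite connected complex with fundamental group $\Gamma$.

{\rm(a)} Let $E\to B$ be the principal $T^k$-bundle determined by $k\ge1$ classes in $H^2(\Gamma;\Z)$ whose real images lie in $\V(\Gamma)$. Then
$$\alpha_p(E)=\alpha_p(B\times T^k)=k+\min\{a_j(B):\ p-k\le j\le p-1\},$$
where $a_j=\infty^+$ for $j<0$.

{\rm(b)} Let $E_0,E_1$ be the circle bundles determined by arbitrary classes $e_0,e_1\in H^2(\Gamma;\Z)$ such that $e_1-e_0$ lies in $\V(\Gamma)$. Then $a_p(E_0)=a_p(E_1)$ for all $p$.
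\end{corollary}

\begin{proof}
The subspaces $\V$ are preserved by pullback. For (a), write $E$ as an iterated circle bundle and use induction. Each total space has vanishing $L^2$-Betti numbers, so it satisfies $a_j=\min\{\alpha_j,\alpha_{j+1}\}$.

For (b), the fiber product $E_0\times_BE_1$ is a circle bundle over each $E_i$. Its Euler class is the pullback of $\pm(e_1-e_0)$. By Theorem \ref{main}, $1+a_p(E_i)=\alpha_{p+1}(E_0\times_BE_1)$ for $i=0,1$.
\end{proof}

\section{\bf Higher signatures and the spectrum near zero}

In this section we prove Theorem \ref{vw}. Its hypothesis implies that $M$ has even dimension. By multilinearity we may assume that the classes $e_j$ are integral. Let $G$ be the corresponding extension of $\Gamma=\pi_1M$ by $\Z^k$, and let $E\to M$ be the corresponding $T^k$-bundle. Choose a metric on $M$ and a connection on $E$.

\subsection{The twisted signature operator}
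The group $G$ acts from the right on the principal $\R^k$-bundle $\tilde E\to\tilde M$. Let $\mathcal L_t$ be the line bundle on $\tilde M$ whose sections are the functions on $\tilde E$ with $f(x+u)=e^{-it\cdot u}f(x)$. Let $\mathcal K_t$ be the $L^2$-kernel of $d+d^*$ twisted by $\mathcal L_t$.

We use the twisted $L^2$-index theorem \cite[\S 2.3]{G1}. It says that the von Neumann index of the twisted signature operator is the integral over $M$ of the Atiyah--Singer form. Thus
$$\dim\mathcal K_t\ge\Big|\sum_jc_j\<L(M)(t_1e_1+\dots+t_ke_k)^j,[M]\>\Big|,$$
where the $c_j$ are nonzero constants. The coefficient of $t_1\cdots t_k$ in this polynomial is nonzero. Hence, for small $t$ on some ray,
\begin{equation}\label{ind}
\dim\mathcal K_t\ge c|t|^k.
\end{equation}

Extend a coordinate on $G$ to $\tilde E$ by a partition of unity, and average along the fibers. We obtain a smooth map $\Phi:\tilde E\to\R^k$ with bounded differential and with $\Phi(x+u)=\Phi(x)+u$. We take as coordinate $\varphi(\gamma)=\Phi(x_0\gamma)$, where $\Phi(x_0)=0$.

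Multiplication by $e^{it\cdot\Phi}$ trivializes $\mathcal L_t$, and in this trivialization the connection form is bounded by $C|t|$. Since $\tilde M$ is complete, every $v\in\mathcal K_t$ satisfies
\begin{equation}\label{harm}
\|dv\|+\|d^*v\|\le C|t|\,\|v\|.
\end{equation}

\subsection{Passage to cochains}
Triangulate $M$, and identify $\ell^2$-chains with $\ell^2$-cochains. We use the $L^2$ de Rham theorem at the level of complexes, cf. \cite{D}, \cite{GS}. There are bounded equivariant cochain maps $J$ from $L^2$-forms to $\ell^2$-cochains and $W$ in the opposite direction, both of finite propagation, and a bounded operator $K$, such that
$$1-WJ=dK+Kd$$
on the domain of $d$. Such maps are given by the \v Cech--de Rham complex of the covering by stars of vertices, with the local homotopies and the partition of unity chosen on $M$.

The maps $W$ and $J^*$ are determined by the translates of finitely many compactly supported forms. Translating these forms by the twisted action of $G$ instead, we obtain maps $W_t$ and $J_t$ which are equivariant for the twisted actions. On cochains the commutant of this action consists of the matrices over $\N_t$.

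On the support of each translate the phase changes by $O(|t|)$, and these supports have bounded overlap. So
$$\|W_t-W\|+\|J_t-J\|\le C|t|.$$
For $v\in\mathcal K_t$ put $u=W_t^*v$ and $w=J_tv$. From (\ref{harm}) and the homotopy formula we obtain
\begin{equation}\label{near}
\|\partial u\|+\|\partial^*w\|\le C|t|\,\|v\|,\qquad
|\<u,w\>|\ge(1-C|t|)\|v\|^2.
\end{equation}

\subsection{End of the proof of Theorem \ref{vw}}
Let $D$ be an admissible matrix formed from lifts of $\partial$ and $\partial^*$, in all degrees together, and the blocks $z_j-1$. Then $\nu_0=\sum_pN_p(M;\cdot)$.

Let $t\ne0$ be small. Put $\lambda=C_1|t|$, where $C_1$ is a large constant, and let $P=1_{[0,\lambda^2]}(H_t)$. Suppose that $v\in\mathcal K_t$ and $Pu=Pw=0$. Lemma \ref{pair} with $\varepsilon=|t|$, together with (\ref{near}), gives
$$(1-C|t|)\|v\|^2\le(C/C_1)\|v\|^2,$$
where $C$ does not depend on $C_1$. Hence $v=0$.

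Thus the equivariant map $v\mapsto(Pu,Pw)$ is injective on $\mathcal K_t$, and $\dim\mathcal K_t\le2\nu_t(C_1|t|)$. By (\ref{ind}), $\ex\nu^*\le k$. Corollary \ref{V} now gives
$$\min_pa_p(M)=\ex\nu_0\le k.$$
This completes the proof. \qed

\end{document}
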